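# Asymptotic $C^{1,\gamma}$ regularity for tug-of-war with noise and measurable probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Heino and Parviainen proved that the value of tug-of-war with orthogonal noise, step size $\varepsilon$ and space-dependent probabilities is asymptotically Hölder continuous. We prove that it lies within $O(\varepsilon)$ of a $C^{1,\gamma}$ function, with bounds independent of $\varepsilon$. The probabilities need not be continuous, and the error $O(\varepsilon)$ is optimal. For tug-of-war with noise in a full ball the error improves to $O(\varepsilon^{1+\gamma})$, which answers an open problem recorded by Blanc, Parviainen and Rossi. We also obtain $C^{1,\gamma}$ estimates for the normalized $p(x)$-Laplacian with a measurable exponent in every dimension.

## 1. Introduction

Let $n\ge2$ and $\mathbb S=\partial B_1$. For $e\in\mathbb S$ let $B^e=\{h\in B_1:h\cdot e=0\}$. We write $\langle g\rangle_{B^e}$ and $\langle g\rangle_{B_1}$ for means with respect to Lebesgue measure of the appropriate dimension, and $\|f\|=\sup|f|$. For a symmetric matrix $H$ put
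$$H[h]=Hh\cdot h,\qquad \mathcal L_{p,e}H=\operatorname{tr}H+(p-2)H[e].$$

### The equations

We consider dynamic programming principles of the form
$$u(x)=\tfrac12\Big(\sup_eW(x,e)+\inf_eW(x,e)\Big)+\varepsilon^2f(x).\tag{1.1}$$
There are two choices of $W$. In both, $\beta=1-\alpha$.

**(O) Orthogonal noise.** Here $e\in\mathbb S$, $\alpha(x)=\frac{p(x)-1}{p(x)+n}$ and
$$W(x,e)=\alpha(x)u(x+\varepsilon e)+\beta(x)\langle u(x+\varepsilon\,\cdot)\rangle_{B^e}.$$
For $f=0$ this is the interior equation for the game value in [AHP].

**(B) Noise in a ball.** Here $e\in B_1$, $p(x)\ge2$, $\alpha(x)=\frac{p(x)-2}{p(x)+n}$ and
$$W(x,e)=\alpha(x)u(x+\varepsilon e)+\beta(x)\langle u(x+\varepsilon\,\cdot)\rangle_{B_1}.$$

A *solution in $B_R$* is a bounded Borel function on $B_R$ that satisfies (1.1) whenever $|x|<R-\varepsilon$. Unless stated otherwise, $f$ is bounded,
$$1<p_0\le p(x)\le p_1<\infty,$$
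and nothing else is assumed about $p$ or $f$.

**(P) The limit equation** $-\Delta u-(p(x)-2)\Delta^N_\infty u=f$. Here we set $\varepsilon=0$ and use a weak notion of solution, which includes the usual viscosity solutions. A bounded continuous $u$ is a solution if the following holds. Whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$, there are $\bar p\in[p_0,p_1]$ and $e\in\mathbb S$ with
$$D\phi(x)=|D\phi(x)|e,\qquad \mathcal L_{\bar p,e}D^2\phi(x)\ge-\|f\|.$$
At local minima the same holds with the inequality $\mathcal L_{\bar p,e}D^2\phi(x)\le\|f\|$.

All three problems are invariant under rotations and scaling. The function $u(x_0+rx)/M$ is a solution with step $\varepsilon/r$ and right-hand side $r^2f(x_0+rx)/M$.

### Previous results

* For (O) with $f=0$, [AHP, Theorem 4.1] gives $|u(x)-u(z)|\le C(|x-z|^\gamma+\varepsilon^\gamma)$ for $\gamma<\inf\alpha/\sup\alpha$.
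* Arroyo, Luiro, Parviainen and Ruosteenoja [ALPR, Theorem 1.1] improved this to $C(|x-z|+\varepsilon)$ when $\alpha$ is Hölder continuous. They allow $p=\infty$.
* For (B), asymptotic Hölder estimates are proved in [LP, ABP]. Asymptotic Lipschitz estimates are proved in [LPS] for constant $p$ and in [ALPR] for Hölder continuous probabilities.
* Blanc, Parviainen and Rossi [BPR] proved asymptotic $C^{1,\gamma}$ estimates for translation-invariant, uniformly elliptic dynamic programming principles. Their class excludes (B). They call $C^{1,\gamma}$ regularity for tug-of-war with noise, with constant probabilities, "a well known open problem in the field".
* For (P), Siltakoski [Si] proved $C^{1,\gamma}$ regularity when $p$ is Lipschitz and $f$ is continuous. The classical linear theory covers measurable $p$ when $n=2$ or $p$ is close to $2$. For $n\geq3$, uniform ellipticity alone gives only Hölder continuity [Sa].

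To my knowledge these are the strongest previous results.

### New results

**Theorem 1.** There are $\gamma\in(0,1)$ and $C$, depending only on $n,p_0,p_1$, with the following property. Let $u$ solve (O), (B) or (P) in $B_2$ with $\varepsilon\le1$. Put $K=\operatorname{osc}_{B_2}u+\|f\|$ and
$$\varepsilon_*=\varepsilon\ \text{ for (O)},\qquad\varepsilon_*=\varepsilon^{1+\gamma}\ \text{ for (B)},\qquad\varepsilon_*=0\ \text{ for (P)}.$$
Then there is $v\in C^{1,\gamma}(B_1)$ with
$$\|Dv\|_{C^{0,\gamma}(B_1)}\le CK,\qquad\sup_{B_1}|u-v|\le CK\varepsilon_*.$$

In particular, whenever the four points lie in $B_1$,
$$|u(x+h)-u(x)-u(z+h)+u(z)|\le CK\big(|h|\,|x-z|^\gamma+\varepsilon_*\big).$$
For (B) this gives both forms of the asymptotic $C^{1,\gamma}$ estimate in [BPR]: take $z=x-h$, or divide by $|h|+\varepsilon$. For both games, Theorem 1 is new even when $p$ is constant.

The next result removes the continuity hypothesis from [ALPR, Theorem 1.1] over its whole range of $p$.

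**Theorem 2.** Let $u$ solve (O) in $B_2$ with $0<\lambda\le\alpha(x)\le1$, so that $p=\infty$ is allowed. With $K$ as above,
$$|u(x)-u(z)|\le C(n,\lambda)\,K\,(|x-z|+\varepsilon)\qquad(x,z\in B_1).$$

The difference between (O) and (B) in Theorem 1 is necessary.

**Proposition 3.** Let $0<\lambda\le\alpha(x)\le1$ and $c=\lambda/50$. Then
$$u(x)=x_n+c\varepsilon\sin(2\pi x_n/\varepsilon)$$
solves (O) in $\mathbb R^n$ with $f=0$. If $\varepsilon\le1$ and $[Dv]_{C^{0,\gamma}(B_1)}\le M$, then
$$\sup_{B_1}|u-v|\ge c\varepsilon/2-M\varepsilon^{1+\gamma}.$$

For continuous $p$, the games have every exponent below the optimal one for $p$-harmonic functions.

**Theorem 4.** Let $p$ be uniformly continuous and $\gamma\in(0,1)$. Suppose that for each constant $\bar p\in[p_0,p_1]$, all $\bar p$-harmonic functions in dimension $n$ are locally $C^{1,\gamma'}$ for some $\gamma'>\gamma$. Then Theorem 1 holds for (O) and (B) with this $\gamma$. The constant $C$ now also depends on $\gamma$ and on the modulus of continuity of $p$.

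For example, planar $\bar p$-harmonic functions are $C^{1,\gamma'}$ for some $\gamma'>1/3$ [IM], so $\gamma=1/3$ is allowed when $n=2$.

The exponent in Theorem 1 comes from compactness and is not explicit. We make no $C^{1,\gamma}$ claim for $p=\infty$.

### Method and credit

We improve flatness by compactness, uniformly in the slope, as is done for differential equations in [IS, APR]. The two-point arguments follow Ishii–Lions [IL] and Luiro–Parviainen [LP]. The step function in Section 3 comes from [LP], and reflection coupling goes back to [LR].

Three further ingredients handle discontinuous $p$.

1. We compare the tug-of-war parts and the noise parts at two points separately, so that $\alpha(x)-\alpha(z)$ never appears.
2. For large slopes we use an anisotropic comparison function.
3. We approximate the limit functions by strong solutions, using a double obstacle problem. For these solutions, a high power of $|Dv|$ is a subsolution of an equation in divergence form.

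The approximation in the third step is in the spirit of Jensen [J]. The use of a subsolution built from $|Dv|$ follows Uhlenbeck [U]. The divergence identity behind it is classical; see [DPZZ] for its use with the $p$-Laplacian.

Throughout, $c$ and $C$ denote positive constants depending only on $n$ and the assumed bounds on $p$ or $\alpha$.

## 2. Consequences of the dynamic programming principle

For $|h|\le1$ put
$$X_x(h)=\varepsilon^{-2}\big(u(x+\varepsilon h)+u(x-\varepsilon h)-2u(x)\big).$$
This function is even, vanishes at $0$, and does not change when an affine function is added to $u$.

**Lemma 2.1.** Let $u$ satisfy (O) at $x$, let $\sigma>2|f(x)|$, and suppose that
$$u(x+\varepsilon h)-u(x)\le\varepsilon\,\xi\cdot h+m\varepsilon^2\qquad(|h|\le1).$$
Then there is $e\in\mathbb S$ such that
$$\alpha(x)X_x(e)+\beta(x)\langle X_x\rangle_{B^e}\ge-\sigma,\tag{2.1}$$
$$\alpha(x)\big(|\xi|-\xi\cdot e\big)\le\varepsilon(2m+\sigma).\tag{2.2}$$
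The same holds for (B), with $e\in B_1$ and with $B_1$ in place of $B^e$.

*Proof.* Choose $e$ so that $W(x,e)$ is sufficiently close to its supremum. Then (1.1) gives
$$W(x,e)+W(x,e')-2u(x)\ge-\sigma\varepsilon^2$$
for every admissible $e'$. The choice $e'=-e$ gives (2.1).

Linear functions have mean zero on $B^e$ and $B_1$. The left side is therefore at most $\varepsilon\alpha(x)\,\xi\cdot(e+e')+2m\varepsilon^2$. Taking the infimum over $e'$ gives (2.2). ∎

**Lemma 2.2.** Let $u$ solve (O) in $B_1$ with $\lambda\le\alpha\le1$, $\|f\|\le1$ and $\varepsilon\le1/8$. Let $x_0,x,z\in B_{3/4}$ and $y=x-z$. Let $\psi\in C^3(\overline{B_{2\varepsilon}(y)})$ with $\xi:=D\psi(y)\neq0$. Suppose that
$$\Phi(x',z')=u(x')-u(z')-\psi(x'-z')-64|x'-x_0|^2$$
satisfies $\Phi(x+\varepsilon h,z+\varepsilon k)\le\Phi(x,z)+\varepsilon^2$ for all $|h|,|k|\le1$. Put
$$\nu=\frac{\xi}{|\xi|},\qquad H=D^2\psi(y),\qquad E=1+\varepsilon\sup_{B_{2\varepsilon}(y)}|D^3\psi|,$$
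$$\theta^2=\frac{\varepsilon(|H|+E)}{|\xi|}+\frac{|x-x_0|^2}{|\xi|^2}.$$
Then
$$X_x(h)-X_z(k)\le H[h-k]+CE\qquad(|h|,|k|\le1).\tag{2.3}$$
Moreover, there are $e,e'\in\mathbb S$ with $|e-\nu|+|e'-\nu|\le C\theta$ and
$$\begin{aligned}\alpha(x)X_x(e)+\beta(x)\langle X_x\rangle_{B^e}&\ge-3,\\ \alpha(z)X_z(e')+\beta(z)\langle X_z\rangle_{B^{e'}}&\le3.\end{aligned}\tag{2.4}$$

*Proof.* Let $\xi_1=\xi+128(x-x_0)$. By Taylor's formula,
$$u(x+\varepsilon h)-u(x)-u(z+\varepsilon k)+u(z)\le\varepsilon\xi_1\cdot h-\varepsilon\xi\cdot k+\tfrac{\varepsilon^2}2H[h-k]+C\varepsilon^2E.$$
Adding the same inequality for $(-h,-k)$ gives (2.3).

Now take $k=0$ and apply Lemma 2.1 with the vector $\xi_1$, with $m=C(|H|+E)$ and with $\sigma=3$. We obtain $e$ satisfying the first inequality of (2.4).

If $|\xi|<256|x-x_0|$, then $\theta\ge1/256$ and the bound $|e-\nu|\le C\theta$ is trivial. Otherwise $|\xi_1|\ge|\xi|/2$, and $\nu_1=\xi_1/|\xi_1|$ satisfies $|\nu_1-\nu|\le C|x-x_0|/|\xi|$. The bound then follows from (2.2), because
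$$|\xi_1|-\xi_1\cdot e=\tfrac12|\xi_1|\,|e-\nu_1|^2.$$

Finally take $h=0$ and apply Lemma 2.1 to $-u$ at $z$, with the vector $-\xi$. Let $e'$ be the negative of the resulting unit vector. ∎

*Proof of Proposition 3.* To check the equation we may scale to $\varepsilon=1$. Let $e\in\mathbb S$ and $s=e\cdot e_n$. Since $u(x+e_n)=u(x)+1$ and $\partial_nu\ge1-2\pi c$,
$$u(x+e)\le u(x)+1-(1-2\pi c)(1-s).$$
On $B^e$ we have $h_n^2\le1-s^2$, so
$$|\langle u(x+\cdot)\rangle_{B^e}-u(x)|\le2\pi^2c(1-s^2)\le4\pi^2c(1-|s|).$$
Since $4\pi^2c\le\lambda(1-2\pi c)$, it follows that $W(x,e)\le u(x)+\alpha(x)$, with equality at $e=e_n$. In the same way $W(x,e)\ge u(x)-\alpha(x)$, with equality at $e=-e_n$. This proves (1.1).

For general $\varepsilon$ and $h=\varepsilon e_n/4$, we have $u(2h)-2u(h)+u(0)=-2c\varepsilon$. The same second difference of $v$ is at most $M\varepsilon^{1+\gamma}$ in absolute value. The lower bound follows. ∎

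## 3. The Lipschitz estimate

Write
$$[u]_U=\sup_{x,z\in U}\frac{|u(x)-u(z)|}{|x-z|+\varepsilon}.$$
This is finite for every bounded $u$.

**Lemma 3.1.** Let $u$ solve (O) in $B_1$ with $\lambda\le\alpha\le1$, $\operatorname{osc}u\le1$ and $\|f\|\le1$. Then
$$[u]_{B_{1/2}}\le C\big(1+[u]_{B_1}^{1/2}\big).$$

*Proof.* The claim is trivial if $\varepsilon>1/8$, so assume $\varepsilon\le1/8$. Let $N\ge4$ be a large integer, to be chosen in terms of $n$ and $\lambda$. Set $Q=80/\lambda^2$ and $L=\max\{N,[u]_{B_1}^{1/2}\}$. For $0\le t\le2$ define
$$\omega(t)=4t-t^{3/2}+\sqrt{\varepsilon t},\qquad j(t)=\varepsilon\sum_{l=1}^{\min\{\lceil t/(2\varepsilon)\rceil,\,N\}}Q^{N+1-l}.$$
The function $\omega$ is increasing and concave. It satisfies $\omega(t)\ge2t$ and $\omega(2\varepsilon)\le10\varepsilon$, and $1\le\omega'(t)\le5$ for $t\ge\varepsilon$.

Fix $x_0\in B_{1/2}$. It suffices to prove that
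$$\Psi(x,z)=u(x)-u(z)-L(\omega+j)(|x-z|)-64|x-x_0|^2\le0$$
on $B_1\times B_1$, because we may then take $x=x_0$.

Suppose not. Choose $(x,z)$ with $\Psi(x,z)>0$ and $\Psi(x,z)\ge\sup\Psi-\varepsilon^2$, and put $t=|x-z|$. Then $|x-x_0|<1/8$ and $0<t<1/(2L)\le1/8$. In particular $x,z\in B_{3/4}$.

**Case 1: $t\le2N\varepsilon$.** Let $i=\lceil t/(2\varepsilon)\rceil$ and $b=L\varepsilon Q^{N-i}$. Define
$$\Gamma(h,k)=u(x+\varepsilon h)-u(z+\varepsilon k)-u(x)+u(z).$$
For $|h|,|k|\le1$, almost maximality gives
$$\Gamma(h,k)\le10L\varepsilon+b+25\varepsilon\le36b.$$

Since $n\ge2$, every vector of length at most $2$ is a difference of two unit vectors. Hence there are $e,e'\in\mathbb S$ with $|x-z+\varepsilon(e-e')|=(t-2\varepsilon)_+$. For this pair the term $Lj$ drops by $Qb$, so $\Gamma(e,e')\le(36-Q)b$.

By (1.1),
$$u(x)-u(z)\le\tfrac12\big(\sup W(x,\cdot)-\inf W(z,\cdot)\big)+\tfrac12\big(W(x,e)-W(z,e')\big)+2\varepsilon^2.$$
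Each difference $W(x,\cdot)-W(z,\cdot)$ equals $u(x)-u(z)$ plus the mean of $\Gamma$ under a product probability measure. For $W(x,e)-W(z,e')$, this measure gives mass at least $\lambda^2$ to $(e,e')$. Therefore
$$0\le36b-\tfrac12\lambda^2Qb+2\varepsilon^2=-4b+2\varepsilon^2<0,$$
a contradiction.

**Case 2: $t>2N\varepsilon$.** Now $j(t)=\max j$, so Lemma 2.2 applies with $\psi(y)=L\omega(|y|)$. The constants $C$ in this case do not depend on $N$. We have
$$|\xi|\ge L,\qquad|H|\le\frac{CL}t,\qquad E\le1+\frac{CL\varepsilon}{t^2},$$
and
$$64|x-x_0|^2\le u(x)-u(z)\le2L^2t.$$
It follows that $\theta^2\le C(\varepsilon/t+t)\le C/N$.

Put $G=L(t^{-1/2}+\varepsilon^{1/2}t^{-3/2})$. Then $G\ge N$ and $L\omega''(t)\le-G/4$. Also
$$E+\frac{L\theta^2}{t}\le CL\Big(1+\frac\varepsilon{t^2}\Big)\le CG\Big(\sqrt t+\sqrt{\varepsilon/t}\Big)\le\frac{CG}{\sqrt N}.\tag{3.1}$$
For a unit vector $h$,
$$H[h]\le-\frac G4(h\cdot\nu)^2+\frac{5L}t|h-\nu|^2.$$

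Let $e,e'$ be given by Lemma 2.2, and apply (2.3) to the pairs $(e,0)$ and $(0,e')$. For large $N$ we get
$$X_x(e)\le-G/8,\qquad X_z(e')\ge G/8.$$
Since $\alpha\ge\lambda$, $0\le\beta\le1$ and $G\ge N$, the inequalities (2.4) force, for large $N$,
$$\langle X_x\rangle_{B^e}\ge\lambda G/16,\qquad\langle X_z\rangle_{B^{e'}}\le-\lambda G/16.$$

Let $P$ be a rotation with $Pe=e'$ and operator norm $|P-I|=|e-e'|$. Average (2.3) over $h\in B^e$ with $k=Ph$. By (3.1),
$$\lambda G/8\le C|H|\theta^2+CE\le CG/\sqrt N.$$
This is false for large $N$. ∎

*Proof of Theorem 2.* We may assume $K\le1$. Let
$$\Sigma=\sup\{r[u]_{B_r(x_0)}:B_{2r}(x_0)\subset B_2\}.$$
Then $\Sigma\le1/\varepsilon<\infty$.

Take such a ball and a point $x\in B_r(x_0)$. Since $B_r(x)\subset B_2$, we have $\frac r2[u]_{B_{r/2}(x)}\le\Sigma$. Lemma 3.1, rescaled to $B_{r/2}(x)$, gives
$$r[u]_{B_{r/4}(x)}\le C(1+\sqrt\Sigma).$$
For pairs with $|x-z|\ge r/4$, the quotient defining $[u]$ is at most $4/r$. Hence $\Sigma\le C(1+\sqrt\Sigma)$, and so $[u]_{B_1}\le\Sigma\le C$. ∎

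## 4. Compactness, uniformly in the slope

From now on $p_1<\infty$. In case (O), fix $\lambda=\lambda(n,p_0,p_1)>0$ with $\alpha,\beta\ge\lambda$.

**Lemma 4.1.** There is a function $\varphi(y)\ge|y|^{1/2}$, depending only on $n$ and $\lambda$, that is smooth away from $0$, is positively homogeneous of degree $1/2$, and has the following property. For each $y\ne0$ there is an orthogonal map $R$ fixing $e_n$ such that
$$a\,\partial_{nn}\varphi(y)+\big\langle D^2\varphi(y)[h-Rh]\big\rangle_{h\in B^{e_n}}\le-c|y|^{-3/2}$$
for all $a\in[2\lambda,2/\lambda]$.

*Proof.* Write $y=(y',y_n)$. Choose $M$, and then $\delta\in(0,1/4]$, so that
$$\frac2\lambda+\frac4{n+1}\Big(\frac12-\frac M{16}\Big)\le-1,\qquad M\sqrt\delta\le\frac1{16}.$$
Set
$$\varphi(y)=|y|^{1/2}+M\varrho^{1/2},\qquad\varrho=(|y'|^2+\delta^2y_n^2)^{1/2}.$$
By homogeneity we may assume $|y|=1$, so that $\delta\le\varrho\le1$. We use the formula
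$$D^2|y|^{1/2}=\tfrac12|y|^{-3/2}\Big(I-\tfrac32\,\frac{y\otimes y}{|y|^2}\Big).$$
It gives $\partial_{nn}\varrho^{1/2}\le\frac12\delta^2\varrho^{-3/2}\le\frac12\sqrt\delta$, and hence
$$\partial_{nn}\varphi\le\tfrac12\big(1-\tfrac32y_n^2\big)+\tfrac1{32}\le1.$$

If $|y'|\le1/2$, this shows $\partial_{nn}\varphi\le-1/32$, and we take $R=I$.

If $|y'|>1/2$, let $\tau=(y'/|y'|,0)$. Then $|y'|^2/\varrho^2\ge3/4$, so $D^2\varphi[\tau]\le\frac12-\frac M{16}$. Take $Rh=h-2(h\cdot\tau)\tau$. The mean in the statement equals $\frac4{n+1}D^2\varphi[\tau]$, and the choice of $M$ finishes the proof. ∎

For the rest of this section, $u_k$ is a sequence of solutions in $B_1$ of one of (O), (B), (P), with data $\varepsilon_k,p_k,f_k$. We are given vectors $q_k$ and put
$$w_k(x)=u_k(x)-u_k(0)-q_k\cdot x.$$
We assume
$$\operatorname{osc}_{B_1}w_k\le1,\qquad\varepsilon_k+\|f_k\|\to0,\qquad\text{and, in case (O),}\quad\varepsilon_k|q_k|\to0.\tag{4.1}$$
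After passing to a subsequence, either $q_k\to q\in\mathbb R^n$, or $|q_k|\to\infty$ and $q_k/|q_k|\to e_\infty\in\mathbb S$.

**Lemma 4.2.** A subsequence of $w_k$ converges uniformly in $B_{1/4}$ to a continuous function $w$.

*Proof.* By the usual Arzelà–Ascoli diagonal argument, it suffices to find a modulus of continuity $\varpi$ such that
$$|w_k(x)-w_k(z)|\le\varpi(|x-z|)+o(1)$$
uniformly in $B_{1/4}$.

**Case (P).** The functions $w_k$ satisfy the two Pucci extremal inequalities with uniform constants. The Krylov–Safonov estimate [CC, Proposition 4.10] applies.

**Case (B).** We use the Hölder estimate of [ABP], which reads as follows. Let $\bar\alpha\in[0,1)$. Suppose that the second differences $X_x$ of a bounded Borel function $g$ satisfy, for all $x\in B_{1/2}$,
$$\bar\alpha\sup_{B_1}X_x+(1-\bar\alpha)\langle X_x\rangle_{B_1}\ge-2F,\qquad\bar\alpha\inf_{B_1}X_x+(1-\bar\alpha)\langle X_x\rangle_{B_1}\le2F.$$
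Then, for $\varepsilon<\varepsilon_0$ and $x,z\in B_{1/4}$,
$$|g(x)-g(z)|\le C(\|g\|+F)(|x-z|^\sigma+\varepsilon^\sigma),$$
where $\varepsilon_0,\sigma,C>0$ depend only on $n$ and $\bar\alpha$.

Inequality (2.1), applied to $\pm u_k$, shows that $w_k$ satisfies these hypotheses with $\bar\alpha=\frac{p_1-2}{p_1+n}$ and $F=\|f_k\|$.

**Case (O).** For large $k$, Theorem 2 gives
$$|w_k(x)-w_k(z)|\le C(1+|q_k|)(|x-z|+\varepsilon_k)\qquad(x,z\in B_{1/2}).\tag{4.2}$$
This suffices if $q_k$ is bounded.

Suppose that $|q_k|\to\infty$. The desired estimate is invariant under rotations, so we may assume $q_k=|q_k|e_n$. We claim that, for a large constant $L=L(n,\lambda)\ge4$,
$$\limsup_{k\to\infty}\ \sup_{x,z\in B_{1/4}}\big(w_k(x)-w_k(z)-L\varphi(x-z)\big)\le0.$$

Suppose not. Then there is $\eta>0$ such that, along a subsequence and for suitable $x_0=x_0(k)\in B_{1/4}$, the function
$$\Phi(x,z)=w_k(x)-w_k(z)-L\varphi(x-z)-64|x-x_0|^2$$
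has supremum greater than $\eta$ on $B_1\times B_1$. We drop the index $k$.

Choose $(x,z)$ with $\Phi(x,z)>\eta$ and $\Phi(x,z)\ge\sup\Phi-\varepsilon^2$, and put $t=|x-z|$. Then $|x-x_0|<1/8$ and $t<1/16$, so $x,z\in B_{1/2}$.

By (4.2), $\eta\le C|q|(t+\varepsilon)$. Since $\varepsilon|q|\to0$, we have $t|q|\ge c\eta$ for large $k$. Consequently
$$\varepsilon/t\to0,\qquad t^{-1/2}/|q|\to0.$$

Apply Lemma 2.2 to $u$ with $\psi(y)=q\cdot y+L\varphi(y)$. We have
$$\xi=q+o(|q|),\qquad|H|=O(t^{-3/2}),\qquad E=1+o(t^{-3/2}),\qquad\theta\to0.$$
Thus $e,e'\to e_n$. Choose rotations $P,P'\to I$ with $Pe_n=e$ and $P'e_n=e'$. Take $R$ from Lemma 4.1 at $y=x-z$.

Divide the two inequalities in (2.4) by $\beta(x)$ and $\beta(z)$ respectively, and subtract. With $a_1=\alpha(x)/\beta(x)$ and $a_2=\alpha(z)/\beta(z)$, inequality (2.3) and Lemma 4.1 give
$$\begin{aligned}-\frac6\lambda&\le a_1X_x(e)-a_2X_z(e')+\big\langle X_x(Ph)-X_z(P'Rh)\big\rangle_{h\in B^{e_n}}\\&\le a_1H[e]+a_2H[e']+\big\langle H[Ph-P'Rh]\big\rangle_{h\in B^{e_n}}+CE\\&\le-cLt^{-3/2}+C+o(t^{-3/2}).\end{aligned}$$
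Here $c$ and $C$ do not depend on $L$ or $\eta$. Since $t\le1$, this is impossible for large $L$. ∎

We now identify the limit.

**Definition.** A continuous function $w$ belongs to the class $\mathcal C$ if the following holds. Whenever $\phi\in C^2$, $w-\phi$ has a local maximum (respectively minimum) at $x$, and $D\phi(x)\ne0$, there is $\bar p\in[p_0,p_1]$ with
$$\mathcal L_{\bar p,e}D^2\phi(x)\ge0\quad(\text{respectively}\le0),\qquad e=\frac{D\phi(x)}{|D\phi(x)|}.$$
For a fixed $e\in\mathbb S$, the class $\mathcal C_e$ is defined by the same inequalities with this fixed $e$ and with no restriction on $D\phi(x)$.

**Lemma 4.3.** If $q_k\to q$, then $w+q\cdot x\in\mathcal C$. If $|q_k|\to\infty$, then $w\in\mathcal C_{e_\infty}$.

*Proof.* By symmetry we treat only maxima. Let $w-\phi$ have a local maximum at $x$, which we may assume is strict. In the first case assume also that $q+D\phi(x)\ne0$. Put $H=D^2\phi(x)$.

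Choose $x_k$ at which $w_k-\phi$ is within $\varepsilon_k^3$ of its supremum over a small closed ball about $x$. Then $x_k\to x$. The vectors $\xi_k=q_k+D\phi(x_k)$ stay away from $0$, and $\xi_k/|\xi_k|$ converges to the direction $e$ required in the definition.

For (P), we pass to the limit in the defining inequality.

For (O) and (B) we have, uniformly in $|h|\le1$,
$$u_k(x_k+\varepsilon_kh)-u_k(x_k)\le\varepsilon_k\xi_k\cdot h+\tfrac12\varepsilon_k^2\big(H[h]+o(1)\big).$$
In particular $X_{x_k}(h)\le H[h]+o(1)$. Apply Lemma 2.1 with $m$ bounded and $\sigma=2\|f_k\|+\varepsilon_k$, and call the resulting vectors $e^{(k)}$. Along a subsequence, $p_k(x_k)\to\bar p$ and $\alpha_k(x_k)\to\bar\alpha$.

If $\bar\alpha>0$, then (2.2) gives $e^{(k)}\to e$. The value $\bar\alpha=0$ can occur only for (B), and then $e^{(k)}$ plays no role in the limit. We have
$$\langle H[\cdot]\rangle_{B^e}=\frac{\operatorname{tr}H-H[e]}{n+1},\qquad\langle H[\cdot]\rangle_{B_1}=\frac{\operatorname{tr}H}{n+2}.$$
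So for both games, (2.1) yields $(\bar p+n)^{-1}\mathcal L_{\bar p,e}H\ge0$. ∎

## 5. The limit functions are flat at small scales

Define the excess
$$\mathcal E(w,r)=\frac1r\inf_{q\in\mathbb R^n}\operatorname{osc}_{B_r}(w-q\cdot x).$$

**Proposition 5.1.** If $w$ belongs to $\mathcal C$ or to $\mathcal C_e$ near the origin, then $\mathcal E(w,r)\to0$ as $r\to0$.

By scaling, we assume that $w$ belongs to the class in $B_2$ and that $|w|\le1/2$. Enlarging $[p_0,p_1]$ enlarges both classes, so we also assume $p_0\le2\le p_1$.

### 5.1. Approximation by strong solutions

**Lemma 5.2.** For each $\eta\in(0,1/2)$ there are a function $v$, which lies in $W^{2,s}_{\rm loc}(B_1)$ for all $s<\infty$, and a measurable function $\pi:B_1\to[p_0,p_1]$, such that $|v-w|\le\eta$ and
$$\Delta v+(\pi(x)-2)D^2v[e(x)]=0\quad\text{a.e. in }B_1.\tag{5.1}$$
For $\mathcal C_e$ we have $e(x)\equiv e$. For $\mathcal C$ we have $e(x)=Dv/|Dv|$ where $Dv\ne0$, and $e(x)=e_n$ elsewhere.

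*Proof.* Let
$$w^\tau(x)=\max_{|z|\le3/2}\Big(w(z)-\frac{|x-z|^2}{2\tau}\Big),\qquad w_\tau=-(-w)^\tau.$$
Choose $\tau$ so small that, on $\overline{B_1}$, both functions are within $\eta/2$ of $w$ and the extrema are attained at interior points.

The conditions defining the classes do not depend on $x$. Translating test functions therefore shows that $w^\tau$ satisfies the condition at maxima, and that $w_\tau$ satisfies the condition at minima.

Put $\psi_-=w^\tau-\eta$, $\psi_+=w_\tau+\eta$ and $T=n/\tau$. Then
$$w-\eta\le\psi_-\le w-\tfrac\eta2,\qquad w+\tfrac\eta2\le\psi_+\le w+\eta.$$
By semiconvexity and semiconcavity, $\Delta\psi_-\ge-T$ and $\Delta\psi_+\le T$ in distributions.

We solve the double obstacle problem for the Laplacian by penalization. For $j>1/\eta$ let $\vartheta_j(s)=\min\{1,(1+js)_+\}$. Schauder's fixed point theorem in $C(\overline{B_1})$ gives a solution of
$$\Delta v_j=T\vartheta_j(v_j-\psi_+)-T\vartheta_j(\psi_--v_j)\ \text{ in }B_1,\qquad v_j=w\ \text{ on }\partial B_1.$$
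On the open set $\{v_j>\psi_+\}$ we have $\Delta v_j=T$, so $v_j-\psi_+$ is subharmonic there. By the maximum principle this set is empty. Likewise $v_j\ge\psi_-$.

Since $|\Delta v_j|\le T$, a subsequence converges locally uniformly to a function $v$ that lies in every $W^{2,s}_{\rm loc}$. It satisfies $\psi_-\le v\le\psi_+$ and
$$\Delta v\le0\ \text{ a.e. on }\{v<\psi_+\},\qquad\Delta v\ge0\ \text{ a.e. on }\{v>\psi_-\}.$$

At almost every $x$, the function $v$ has a second-order Taylor expansion given by its weak derivatives. Also $D^2v=0$ a.e. on $\{Dv=0\}$, so we need only consider points where $Dv(x)\neq0$.

* If $\psi_-(x)<v(x)<\psi_+(x)$, then $\Delta v(x)=0$, and (5.1) holds with $\pi(x)=2$.
* Suppose $v(x)=\psi_-(x)$. For each $s>0$, the Taylor polynomial of $v$ plus $s|\cdot-x|^2$ touches $\psi_-$ from above at $x$. Letting $s\to0$, we find $\bar p\in[p_0,p_1]$ with $\mathcal L_{\bar p,e(x)}D^2v(x)\ge0$. On the other hand, $\mathcal L_{2,e(x)}D^2v(x)=\Delta v(x)\le0$. So (5.1) holds for some $\pi(x)$ between $2$ and $\bar p$.
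* The case $v(x)=\psi_+(x)$ is symmetric.

A measurable choice is $\pi=2-\Delta v/D^2v[e]$ where $D^2v[e]\ne0$, and $\pi=2$ elsewhere. ∎

It remains to estimate $v$ independently of $\eta$. Note that $|v|\le1$, and that
$$A(x)=I+(\pi(x)-2)\,e(x)\otimes e(x)$$
is measurable with eigenvalues in $[p_0-1,p_1-1]$. We use three standard results for the operator $\operatorname{div}(AD\,\cdot)$; see [GT, Chapter 8] and [HL, Chapter 4].

* Solutions satisfy an interior $C^{0,\gamma_0}$ estimate in terms of their $L^2$ norm, for some $\gamma_0\in(0,1)$.
* Nonnegative subsolutions satisfy an interior supremum bound in terms of their $L^1$ norm.
* A nonnegative supersolution $Y$ in $B_{4r}$ satisfies the weak Harnack inequality $\int_{B_{2r}}Y\le Cr^n\inf_{B_r}Y$.

Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{7/8}$.

### 5.2. Proof of Proposition 5.1 for $\mathcal C_e$

Take $e=e_n$ and put $g=\partial_nv$. Differentiating (5.1) with respect to $x_n$ in distributions gives $\operatorname{div}(ADg)=0$.

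Let $I_0=\int g^2\zeta^2$ and $I_1=\int|Dg|^2\zeta^4$. Caccioppoli's inequality gives $I_1\le CI_0$. Integration by parts gives
$$I_0=-\int v\,\partial_n(g\zeta^2)\le C(I_1^{1/2}+I_0^{1/2}).$$
Hence $I_0\le C$, and so $\|g\|_{C^{0,\gamma_0}(B_{3/4})}\le C$.

Caccioppoli's inequality for $g-g(x)$ now gives
$$\int_{B_r(x)}|Dg|^2\le Cr^{n-2+2\gamma_0}\qquad(x\in B_{1/2},\ r\le1/8).$$
By (5.1), $|\Delta v|\le C|Dg|$. Therefore $F=\mathbf 1_{B_{1/2}}\Delta v$ satisfies $\int_{B_r(x)}|F|\le Cr^{n-1+\gamma_0}$ on all balls.

Let $V$ be the Newtonian potential of $F$. Summing over dyadic annuli gives $|DV|\le C$. It also gives, with $t=|x-z|$,
$$\begin{aligned}|DV(x)-DV(z)|\le{}&C\int_{B_{2t}(x)}\frac{|F(y)|\,dy}{|y-x|^{n-1}}+C\int_{B_{3t}(z)}\frac{|F(y)|\,dy}{|y-z|^{n-1}}\\&+Ct\int_{|y-x|\ge2t}\frac{|F(y)|\,dy}{|y-x|^n}\ \le\ Ct^{\gamma_0}.\end{aligned}$$

The function $v-V$ is harmonic in $B_{1/2}$, with oscillation at most $C$. Thus $\mathcal E(v,r)\le Cr^{\gamma_0}$ for $r\le1/4$. Letting $\eta\to0$ gives the same bound for $w$. ∎

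### 5.3. Proof of Proposition 5.1 for $\mathcal C$

In this subsection $|D^2v|$ is the Hilbert–Schmidt norm.

**Step 1: a subsolution.** The identity
$$\operatorname{div}(D^2v\,Dv-\Delta v\,Dv)=|D^2v|^2-(\Delta v)^2$$
holds for smooth functions. By mollification it holds for $v$ in distributions.

Let $U=|Dv|^2$. By (5.1),
$$A\,DU=2D^2v\,Dv+2(\pi-2)D^2v[e]\,Dv=2(D^2v\,Dv-\Delta v\,Dv).$$
Hence
$$\operatorname{div}(ADU)=2|D^2v|^2-2(\Delta v)^2.$$
No derivative of $\pi$ has been taken. Using (5.1) again,
$$ADU\cdot DU\ge c\,(DU\cdot e)^2=4c\,U\,(D^2v[e])^2\ge c_1U(\Delta v)^2.$$

Fix an integer $m\ge n$ with $mc_1\ge2$, and put $Z=U^{m+1}$. The function $U$ lies in every $W^{1,s}_{\rm loc}$, so the product rule applies and gives
$$\begin{aligned}\operatorname{div}(ADZ)&=(m+1)\Big(2U^m\big(|D^2v|^2-(\Delta v)^2\big)+mU^{m-1}ADU\cdot DU\Big)\\&\ge U^m|D^2v|^2.\end{aligned}\tag{5.2}$$

**Step 2: a gradient bound.** Let
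$$I_0=\int U^{m+1}\zeta^{2m+2},\qquad I_1=\int U^m|D^2v|^2\zeta^{2m+4}.$$
Testing (5.2) with $\zeta^{2m+4}$ gives $I_1\le C(I_0I_1)^{1/2}$, so $I_1\le CI_0$. By integration by parts and Hölder's inequality,
$$\begin{aligned}I_0&=-\int v\,\operatorname{div}(\zeta^{2m+2}U^mDv)\\&\le C(I_1^{1/2}+I_0^{1/2})\Big(\int U^m\zeta^{2m}\Big)^{1/2}\le CI_0^{\frac12+\frac m{2m+2}}.\end{aligned}$$
The last exponent is less than $1$, so $I_0\le C$. Since $Z$ is a nonnegative subsolution, $\sup_{B_{1/2}}Z\le C$.

**Step 3: the excess is controlled by the drop of $\sup Z$.** For $r\le1/8$ put
$$d(r)=\sup_{B_{4r}}Z-\sup_{B_r}Z,\qquad Y=\sup_{B_{4r}}Z-Z.$$
In $B_{4r}$ the function $Y$ is a supersolution with $0\le Y\le C$. The weak Harnack inequality gives
$$\int_{B_{2r}}Y^2\le C\int_{B_{2r}}Y\le Cr^nd(r).$$

Let $\chi\in C_c^\infty(B_{2r})$ satisfy $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|D\chi|\le C/r$. For $s>0$, testing the inequality for $Y$ with $\chi^2/(Y+s)$ gives
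$$\int\frac{\chi^2|DY|^2}{(Y+s)^2}\le Cr^{n-2}.$$
Now test (5.2) with $\chi^2$, apply Cauchy–Schwarz, and let $s\to0$. We obtain
$$\int_{B_r}U^m|D^2v|^2\le\frac Cr\int\chi|DY|\le\frac Cr\,r^{\frac{n-2}2}\Big(\int_{B_{2r}}Y^2\Big)^{1/2}\le Cr^{n-2}d(r)^{1/2}.$$

The vector field $\mathbf F=|Dv|^mDv$ satisfies $|D\mathbf F|^2\le CU^m|D^2v|^2$. Write its mean over $B_r$ as $|q|^mq$. The elementary inequality $|a-b|^{m+1}\le C\big||a|^ma-|b|^mb\big|$ and Poincaré's inequality give
$$r^{-n}\int_{B_r}|Dv-q|^{2m+2}\le Cr^{2-n}\int_{B_r}|D\mathbf F|^2\le Cd(r)^{1/2}.$$
Since $2m+2>n$, Morrey's inequality yields
$$\mathcal E(v,r)^{4m+4}\le Cd(r).$$

**Step 4: summation.** Let $r_j=4^{-j}/2$. The sum $\sum_{j\ge1}d(r_j)$ telescopes and is at most $\sup_{B_{1/2}}Z$. Hence
$$\sum_{j\ge1}\mathcal E(v,r_j)^{4m+4}\le C.$$
Let $\eta\to0$. By Fatou's lemma the same bound holds for $w$, so $\mathcal E(w,r_j)\to0$. Finally, $\mathcal E(w,r)\le4\mathcal E(w,r_j)$ for $r_{j+1}\le r\le r_j$. ∎

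## 6. Proofs of Theorems 1 and 4

**Lemma 6.1.** There are $\kappa\in(0,1/4)$ and $\gamma\in(0,1)$, depending only on $n,p_0,p_1$, with the following property. Let $u$ solve (O), (B) or (P) in $B_1$, and suppose that
$$\operatorname{osc}_{B_1}(u-q\cdot x)\le1,\qquad\|f\|\le\kappa,\qquad\varepsilon\le\kappa.$$
In case (O), suppose also that $\varepsilon|q|\le\kappa$. Then $\mathcal E(u,\rho)<\rho^\gamma$ for some $\rho\in[\kappa,1/4]$.

*Proof.* We first find $\kappa$ for which the conclusion holds with $1/2$ in place of $\rho^\gamma$. If there is none, take counterexamples $u_k,q_k$ for $\kappa=1/k$. We may assume that they all solve the same type of equation. They satisfy (4.1).

By Lemmas 4.2 and 4.3, a subsequence of $w_k$ converges uniformly in $B_{1/4}$ to a function $w$. Up to adding a linear function, $w$ belongs to $\mathcal C$ or to some $\mathcal C_e$.

By Proposition 5.1, $\mathcal E(w,\rho)<1/2$ for some $\rho\in(0,1/4]$. For large $k$ we then have $\rho\ge1/k$ and $\mathcal E(u_k,\rho)=\mathcal E(w_k,\rho)<1/2$. This is a contradiction.

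Now define $\gamma$ by $\kappa^\gamma=1/2$. Then $1/2\le\rho^\gamma$ for all $\rho\ge\kappa$. ∎

*Proof of Theorem 1.* The case $K=0$ is trivial. Otherwise multiply $u$ by a constant so that $K=\kappa$.

**Step 1: iteration.** Fix $x_0\in B_1$. Starting from $r_0=1$ and $q_0=0$, we construct radii $r_k$ and slopes $q_k$ with
$$\operatorname{osc}_{B_{r_k}(x_0)}(u-q_k\cdot x)\le r_k^{1+\gamma}.\tag{6.1}$$
The function $r_k^{-1-\gamma}u(x_0+r_kx)$ is a solution in $B_1$. Its step is $\varepsilon/r_k$, and its right-hand side is bounded by $r_k^{1-\gamma}\|f\|\le\kappa$. Lemma 6.1 applies to it with the slope $r_k^{-\gamma}q_k$, provided that
$$\varepsilon\le\kappa r_k\qquad\text{and, in case (O),}\qquad\varepsilon|q_k|\le\kappa r_k^{1+\gamma}.\tag{6.2}$$
It then gives $r_{k+1}\in[\kappa r_k,r_k/4]$ and $q_{k+1}$ satisfying (6.1).

Comparing the two approximations on $B_{r_{k+1}}(x_0)$ shows that $|q_{k+1}-q_k|\le r_k^\gamma/\kappa$. Hence, for all constructed indices $l\ge k$,
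$$|q_l-q_k|\le Cr_k^\gamma,\qquad|q_l|\le C.\tag{6.3}$$

For (P) the construction never stops, and we put $q(x_0)=\lim q_k$.

For (O) and (B), let $l$ be the first index at which (6.2) fails, and put $q(x_0)=q_l$. Since $|q_l|\le C$ and $\varepsilon\le1$, the failure of (6.2) implies
$$r_l^{1+\gamma}\le C\varepsilon_*.$$

For $x\in B_{r_0}(x_0)$, apply (6.1) and (6.3) with the largest constructed $k$ such that $|x-x_0|<r_k$. For other $x\in B_2$, use the bounds on $\operatorname{osc}u$ and $|q(x_0)|$. We obtain $|q(x_0)|\le C$ and
$$|u(x)-u(x_0)-q(x_0)\cdot(x-x_0)|\le C\big(|x-x_0|^{1+\gamma}+\varepsilon_*\big)\tag{6.4}$$
for all $x_0\in B_1$ and $x\in B_2$.

**Step 2: construction of $v$.** Put $s=\varepsilon_*^{1/(1+\gamma)}\le1$. We claim that
$$|q(x)-q(z)|\le C(|x-z|+s)^\gamma\qquad(x,z\in B_1).\tag{6.5}$$
Let $t=|x-z|+s$. If $t\ge1$, the claim follows from the bound on $q$. If $0<t<1$, the affine functions in (6.4) based at $x$ and at $z$ differ by at most $Ct^{1+\gamma}$ on $B_t(x)$. This gives (6.5).

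For (P), the estimates (6.4) and (6.5) show that $v=u$ works.

Otherwise let $v$ be the convolution of $u$ with a standard radial mollifier supported in $B_s$. Convolution preserves affine functions. So (6.4) gives, in $B_1$,
$$|v-u|\le Cs^{1+\gamma}=C\varepsilon_*,\qquad|Dv-q|\le Cs^\gamma,\qquad|D^2v|\le Cs^{\gamma-1}.$$
In particular $|Dv|\le C$. If $|x-z|\le s$, the third bound gives $|Dv(x)-Dv(z)|\le C|x-z|^\gamma$. If $|x-z|>s$, the same estimate follows from the second bound and (6.5). ∎

*Proof of Theorem 4.* We claim that Lemma 6.1 holds for (O) and (B) with the given $\gamma$, for some $\kappa=\kappa(n,p_0,p_1,\gamma)$, under the extra hypothesis $\operatorname{osc}p\le\kappa$.

Along a sequence of counterexamples, we may assume that $p_k$ converges uniformly to a constant $\bar p$. The proof of Lemma 4.3 then gives the limit inequalities with this fixed $\bar p$. There are two cases.

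* If $|q_k|\to\infty$, then $w$ is a viscosity solution of the constant-coefficient elliptic equation $\mathcal L_{\bar p,e_\infty}D^2w=0$. It is therefore smooth.
* If $q_k\to q$, then $w+q\cdot x$ is a viscosity solution of the $\bar p$-Laplace equation, tested with functions of nonvanishing gradient. By [JLM], such solutions are $\bar p$-harmonic in the weak sense.

In both cases $\mathcal E(w,\rho)=o(\rho^\gamma)$ as $\rho\to0$. This gives a contradiction as before, and proves the claim.

Choose $r_0\le1$ so that $\operatorname{osc}p\le\kappa$ on all balls of radius $r_0$ in $B_2$. Normalize $K=\kappa r_0^{1+\gamma}$, and repeat the proof of Theorem 1 starting from this radius. ∎
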